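# Envelopes and the Superstable Part of a Free Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perin and Sklinos conjectured that a formula over a free group $F$ is superstable if and only if it gains no new solutions in $F_\omega$, and proved that this condition is necessary. We prove their conjecture for existential formulas. In particular, formulas of minimal rank in Sela's sense are superstable, with Lascar rank smaller than $\omega^\omega$. The main step uses Diophantine envelopes to show that a quadratic equation with no pinched solution has at most one type that cannot be analyzed in simpler surfaces and centralizers.

&nbsp;

Sela proved that the theory of a non-abelian free group $F$ is stable [SeVIII]. It is not superstable, so forking does not assign an ordinal rank to every type. A formula is called *superstable* if every complete type that contains it has ordinal Lascar rank $U$. On such a formula one can argue by induction on forking, as one argues by induction on dimension in algebraic geometry. It is therefore natural to ask which formulas over $F$ are superstable.

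Sela's work suggests an answer. A system of equations has *minimal rank* if none of its limit groups maps onto $F*\mathbb Z$ by a map that fixes $F$. Equivalently, it has the same solutions in $F$ and in $F_\omega=F*\langle z_1,z_2,\dots\rangle$. Sets of minimal rank are treated separately in [SeIV] and [SeVIII], and they have been expected to form the superstable part of the theory (see [Ma]). Perin and Sklinos [PS] proved that a superstable formula $\varphi$ over $F$ satisfies $\varphi(F)=\varphi(F_\omega)$, and conjectured the converse.

Centralizers are one-based [BS], which makes them the basic superstable sets. As far as we recall, de la Nuez González, Perin and Sklinos have announced work on bounding ranks of varieties. We know of no written account of it, and we do not use it. Analyzing a surface by chains of proper subsurfaces is also the idea behind the $\omega$-stability of the curve graph [DKN].

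Our goal is to prove the converse for existential formulas (Theorem 4.5):

> *If $\varphi$ is an existential formula over $F$ and $\varphi(F)=\varphi(F_\omega)$, then there is an integer $n$ such that every type that contains $\varphi$ has Lascar rank at most $\omega^n$.*

No assumption is made on the quantified variables, which may have many new values in $F_\omega$. The conclusion passes to definable subsets and definable images of these sets, whatever their quantifier complexity. Hence it settles the question for formulas of minimal rank in Sela's sense. We do not prove the conjecture of [PS] for arbitrary formulas. What remains open is the case of a set that gains no solutions, while every existentially definable set that contains it does.

The main tool is the Diophantine envelope of [SeIX]. It covers a definable set by boundedly many towers whose generic points lie in the set. In [SeIX] it is used to study equivalence relations, and we use it to bound forking. Suppose that a definable set consists of homomorphisms of a surface group with prescribed boundary values. We push the surface down the floors of a tower in the envelope. Either the surface is eventually mapped isomorphically onto a floor, or the whole tower can be reached from simpler sets by boundedly many changes that preserve a curve. The first alternative cannot occur on both sides of a definable partition, and the second gives an inductive bound on the rank.

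In the first section we state the results that we quote, and make two elementary rank computations. In the second section we study maps from surfaces into towers. In the third we apply envelopes and bound the rank of a quadratic equation. In the fourth we use the JSJ decomposition to pass from quadratic equations to existential formulas.

## §1. Towers, Envelopes and Ranks

We fix a finitely generated non-abelian free group $F$. Homomorphisms between groups that contain $F$ are the identity on $F$, and formulas may have constants from $F$. A *surface* is compact and connected, with non-empty boundary and negative Euler characteristic. It is *non-exceptional* if it is a once-punctured torus or has $\chi\le -2$.

**Definition 1.1.** A *floor* over a group $G$ is one of the following groups.

1. The free product $G*\mathbb Z$.
2. An amalgam $G*_E(E\times\mathbb Z)$, where $E$ is a non-trivial f.g. abelian subgroup.
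3. The group obtained by attaching a non-exceptional surface $\Sigma$ to $G$ along all its boundary components, which are identified with non-trivial elements of $G$. We require a retraction onto $G$ under which $\pi_1\Sigma$ has non-abelian image.

Every floor comes with a retraction onto $G$ and a Bass–Serre tree. A *tower* over $G$ is a chain of floors $G=T_0<\dots<T_m=T$. It is *reduced* if every $E$ is maximal abelian in the preceding group. Enlarging the groups $E$ to their centralizers, one floor at a time, gives the *reduction* $\bar T$ of $T$.

A *closure* of a reduced tower is obtained by enlarging its non-cyclic maximal abelian subgroups by finite index, keeping their cyclic pegs as direct factors. It is a tower over the same base. For test sequences and covering closures see [SeII, §1].

A *scheme* is a presentation of a tower over $F$, together with its retractions and a distinguished tuple, in which all the data are words in the generators of the floors and in a tuple of letters $b$. Substituting values from $F$ for $b$ gives a group $T_b$. The sets $\mathrm{Hom}(T_b,F)$ are uniformly definable in $b$.

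**Theorem 1.2** ([SeIX, Theorem 1.5], [SeIII, Theorems 2.5 and 2.9]). *Let $\varphi(y,q)$ be a formula. There are finitely many schemes and an integer $B$ with the following property. For every $q$ in $F$ there are at most $B$ towers $T_b$, obtained from these schemes and with distinguished tuple $y$, such that:*

1. *every solution of $\varphi(y,q)$ in $F$ is the image of $y$ under a homomorphism from one of the towers to $F$;*
2. *each reduction $\bar T_b$ is a tower, and it has a test sequence $h_m:\bar T_b\to F$ with $F\models\varphi(h_m(y),q)$ for all $m$;*
3. *every equation that is implied by $\varphi$ holds in each $T_b$.*

In the terminology of [SeIX], the schemes are the graded completions of the envelope, and the groups $T_b$ describe their fibers over $q$. The tuple $b$ is a rigid or strictly solid value of the terminal group. In the solid case, the completion of the terminal JSJ decomposition is included among the floors. The bound $B$ is the bound on the number of rigid and strictly solid families. We have added free floors, so that every surface is attached to a single vertex group (see [GLS]).

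**Theorem 1.3** (formal solutions). *Let $\bar T$ be a reduced tower, and let $W$ be a finite system of equations with coefficients in $\bar T$.*

1. ([SeII, Theorem 1.18 and its proof]; see also [BS].) *Suppose that $\bar T$ is a tower over $F$, and that $W$ becomes solvable in $F$ under every term of a test sequence. Then $W$ is solvable in a closure of $\bar T$.*
2. ([SeVII, §2]; see also [He].) *Suppose that $\bar T$ is a tower over a non-abelian torsion-free hyperbolic group $G$, and that $W$ becomes solvable in $G$ under every retraction $\bar T\to G$. Then $W$ is solvable in each member of some covering closure of $\bar T$.*

A covering closure is a finite set of closures whose associated cosets cover all the possible exponents of the abelian generators. Along a test sequence the pegs are mapped to elements with no proper roots. So every sufficiently late term of a test sequence extends to one of these closures.

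**Theorem 1.4** ([KM, §2]). *Over $F$, every formula is equivalent to a Boolean combination of formulas*
$$\exists x\,\big(P(y,x)=1\ \wedge\ \neg\exists w\;Q(y,x,w)=1\big),$$
*where $P$ and $Q$ are finite systems of equations.*

We call these formulas *basic*.

Let $\mathbb M$ be a monster model of the theory of $F$. We compute ranks in $\mathbb M^{eq}$, always over $F$, and we use Lascar's inequality
$$U(ab/A)\le U(a/Ab)\oplus U(b/A)$$
without further mention. The ordinals smaller than $\omega^n$ are closed under the natural sum $\oplus$. A homomorphism $h$ from a f.g. group to $\mathbb M$ is regarded as a tuple, and its conjugacy class $[h]$ as an imaginary.

**Lemma 1.5.** *If $c\in\mathbb M$ is non-trivial and $x$ commutes with $c$, then $U(x/c)\le1$.*

*Proof.* Fix a formula $\varphi(x,q)$. For $c,q$ in $F$, let $C$ be the cyclic centralizer of $c$, and let $Y=\varphi(C,q)$. The group $C$ is one-based [BS], so $Y$ is a Boolean combination of cosets [HP]. Hence $Y$ differs by a finite set from a union of cosets of the finite index subgroup
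$$C_Y=\{g\in C: gY\triangle Y\text{ is finite}\}.$$

The theory of $F$ eliminates $\exists^\infty$ in all imaginary sorts [Sk]. Therefore $C_Y$ is uniformly definable, its index is bounded, and so is the size of the exceptional finite set. Thus there is $N=N(\varphi)$ such that $Y$ agrees, outside at most $N$ points, with a union of cosets of the subgroup of $N$-th powers.

This statement is first order, so it holds in $\mathbb M$. A non-algebraic global type in the centralizer of $c$ is therefore determined by its cosets modulo powers, and it does not fork over $c$. ∎

**Lemma 1.6.** *Let $\Pi$ be the fundamental group of a finite graph of f.g. groups $\Pi_v$ with $m$ edges. Let $h:\Pi\to\mathbb M$ be non-trivial on every edge group. Then $[h]$ has rank at most $m$ over the classes $[h|\Pi_v]$.*

*Proof.* Choose representatives $\eta_v$ of these classes that are independent from $[h]$ over the classes. Conjugate $h$ so that it agrees with $\eta_v$ at one vertex. Moving along a maximal tree, the restriction of $h$ to each new vertex group is a conjugate of the corresponding $\eta_v$. The conjugator carries a known non-trivial element to a known element, so it lies in a coset of a centralizer. The same holds for the image of each stable letter. By Lemma 1.5 each of these $m$ choices has rank at most $1$. ∎

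## §2. Stiff Quadratic Equations

A quadratic equation describes the homomorphisms of a surface group with prescribed boundary values. In this section we single out the equations that have no pinched solutions, and describe their solutions in a floor.

Let $S$ be a surface, let $\pi=\pi_1S$, and let $\partial_1,\dots,\partial_r\in\pi$ represent its boundary components. Given non-trivial elements $e=(e_1,\dots,e_r)$ of a group $G$, let $V(G)=V_{S,e}(G)$ be the set of tuples $(y,k_1,\dots,k_r)$ with
$$y\in\mathrm{Hom}(\pi,G),\qquad k_1=1,\qquad y(\partial_i)=k_ie_ik_i^{-1}.$$
We denote such a point simply by $y$, and write $[y]$ for the conjugacy class of its first coordinate. By the argument of Lemma 1.6, a point of $V(\mathbb M)$ has finite rank over $e$ and $[y]$.

For $e$ in $F$, put
$$G_e=\langle F,\pi,k_1,\dots,k_r\mid k_1=1,\ \partial_i=k_ie_ik_i^{-1}\rangle .$$
Then $V(G)=\mathrm{Hom}(G_e,G)$ whenever $F\le G$. We write $g\in V(G_e)$ for the identity map. The boundary subgroups of a surface form a malnormal family. So $G_e$ is torsion-free hyperbolic, by the combination theorem.

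A *curve* is a two-sided simple closed curve that is neither null-homotopic nor boundary parallel. It is *proper* if it does not bound a Möbius band.

**Definition 2.1.** The tuple $e$ is *stiff* if its entries are non-trivial and no point of $V_{S,e}$ kills a proper curve. Two points $y,y'$ of $V_{S,e}$ are *adjacent* if $[y]=[y']$, or if $y(\gamma)$ is conjugate to $y'(\gamma)$ for some curve $\gamma$.

Up to homeomorphisms that fix the boundary there are finitely many curves. So stiffness is a first order property of $e$, and we use it both in $F$ and in $\mathbb M$.

We will use the standard construction of tracks. Suppose that $\pi$ acts on a tree without inversions, and that each $\partial_i$ fixes a vertex. Triangulate $S$ with one vertex on each boundary component and no other vertices. Map the universal cover equivariantly to the tree, collapsing each boundary line to a vertex that it fixes. The preimages of the midpoints of edges give disjoint two-sided simple closed loops in $S$. Each loop fixes an edge, and the group of each complementary component fixes a vertex. If the edges of the triangulation have images of bounded length, the loops belong to finitely many isotopy classes.

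**Lemma 2.2.** *Let $e$ be a tuple of non-trivial elements of $F$.*

1. *If $e$ is not stiff, there is $y\in V(F*\mathbb Z)$ such that $y(\pi)$ is not conjugate into $F$.*
2. *Let $e$ be stiff, let $G$ be a torsion-free group that retracts onto $F$, and let $y\in V(G)$. Let $S'\subset S$ be an essential connected subsurface. Suppose that $y(\pi_1S')$ acts on a tree with trivial edge stabilizers, and that the boundary components of $S'$ are elliptic. Then $y(\pi_1S')$ fixes a vertex.*

*Proof.* (1) Let $y\in V(F)$ kill a proper curve $\gamma$, and let $z$ generate $\mathbb Z$. If $\gamma$ does not separate, multiply the image of the corresponding stable letter by $z$. If $\gamma$ separates and $y$ is non-trivial on both sides, conjugate the side that does not contain $\partial_1$ by $z$. If $y$ is trivial on one side, that side contains no component of $\partial S$ and is not a Möbius band. It then contains a non-separating curve, which is killed, and we are in the first case.

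(2) The tracks in $S'$ are killed by $y$, and hence by a point of $V(F)$. They are not parallel to $\partial S$, because $e_i\ne1$. By stiffness each of them bounds a disc or a Möbius band in $S$. As $G$ is torsion-free, these discs and bands have trivial image. So a single complementary component carries all of $y(\pi_1S')$. ∎

The next lemma is a variant of an argument of Perin [Pe].

**Lemma 2.3.** *Let $e,G,y,S'$ be as in Lemma 2.2(2). Suppose that $H=y(\pi_1S')$ is a non-cyclic subgroup of a surface group $\pi_1\Sigma\le G$, and that the boundary components of $S'$ have peripheral or trivial images. Then:*

1. *$H$ has finite index, and every boundary element of $\Sigma$ has a non-trivial power that is conjugate to the image of a boundary component of $S'$;*
2. *$\chi(S')\le\chi(\Sigma)$. In case of equality, $y$ is an isomorphism onto $\pi_1\Sigma$ and induces a bijection between the boundary components.*

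*Proof.* A subgroup of infinite index is the free product of a free group and of its maximal peripheral subgroups, taken up to conjugacy. Also, $\pi_1\Sigma$ is the free product of a free group and of all but any one of its boundary subgroups. So if (1) fails, $H$ acts without a fixed point on a tree with trivial edge stabilizers, and the boundary components of $S'$ are elliptic. This contradicts Lemma 2.2(2).

For (2), we have $\operatorname{rk}\pi_1S'\ge\operatorname{rk}H\ge\operatorname{rk}\pi_1\Sigma$. Equality forces $H=\pi_1\Sigma$, and then $y$ is injective. The boundary subgroups of $S'$ are maximal cyclic and pairwise non-conjugate, so they go to distinct boundary subgroups of $\Sigma$. ∎

Let $T$ be a tower over $F$ whose top floor is built over $T^-$. We say that $y\in V(T)$ is *full* if the top floor is a surface $\Sigma$, and $y$ maps $\pi$ isomorphically onto a conjugate of $\pi_1\Sigma$.

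**Lemma 2.4.** *Let $e$ be stiff, let $y\in V(T)$, and let $\rho:T\to T^-$ be the retraction. Then one of the following holds.*

1. *$y$ is adjacent to $\rho\circ y$.*
2. *$y(\pi)$ is abelian.*
3. *The top floor is a surface $\Sigma$ with $\chi(\Sigma)>\chi(S)$, and a conjugate of $y$ satisfies the conclusion of Lemma 2.3(1).*
4. *$y$ is full.*

*If the coordinates of $y$ are words of bounded length in elements of $T^-$ and generators of the floor, the curve in (1) can be taken from a finite set that depends only on $S$ and on the bound.*

*Proof.* Let $\pi$ act on the Bass–Serre tree of the floor. If there is no fixed vertex, one of the tracks is a curve $\gamma$. Then $y(\gamma)$ is conjugate into $T^-$, so it is conjugate to $\rho(y(\gamma))$. This gives (1), and the last assertion follows from the construction of tracks.

If $y(\pi)$ is conjugate into $T^-$, then $[y]=[\rho\circ y]$. If it fixes an abelian vertex, we get (2). Suppose that it fixes a surface vertex. Each $y(\partial_i)$ also fixes a vertex of type $T^-$, so it is peripheral. If $y(\pi)$ is not cyclic, Lemma 2.3 gives (3) or (4). ∎

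**Lemma 2.5.** *If $e$ is stiff and $y\in V(T)$ is full, then $y$ embeds $G_e$ in $T$, and $T=T^-*_FG_e$.*

*Proof.* Let $v$ be the vertex stabilized by $T^-$, and let $w$ be the surface vertex stabilized by $y(\pi)$. The element $y(\partial_i)$ fixes both $w$ and $k_iv$. Two distinct edges at a surface vertex have stabilizers that intersect trivially. Hence $k_iv$ is adjacent to $w$.

By Lemma 2.3, the $r$ edges $[w,k_iv]$ represent the orbits of edges, and their stabilizers are the groups $\langle y(\partial_i)\rangle$. The presentation of $T$ that is associated with these edges is the asserted one. ∎

This proof does not use the retraction of the floor. So it also applies to $G_e$, viewed as $F$ with $S$ attached, and shows that a full point of $V(G_e)$ is an automorphism of $G_e$.

**Lemma 2.6.** *Let $e$ be stiff, with $V(F)\neq\emptyset$. Every point of $V(G_e)$ that is joined to $g$ by a chain of adjacencies in $V(G_e)$ is an automorphism of $G_e$.*

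*Proof.* Automorphisms preserve adjacency, so it is enough to treat a point $y$ that is adjacent to $g$. A non-peripheral element of $\pi$ is not conjugate into $F$. Therefore $y(\pi)$ is not conjugate into $F$. We show that $y$ is full.

Let $\pi$ act through $y$ on the Bass–Serre tree of $G_e$. Cut $S$ along a maximal family of non-parallel curves among the tracks. Each piece $S'$ fixes a vertex. If that is a surface vertex, the boundary components of $S'$ have peripheral or trivial images.

Suppose that some piece fixes a surface vertex and has non-cyclic image. By Lemma 2.3, $\chi(S')=\chi(S)$, and $S'$ has as many boundary components as $S$. But a proper piece with the same Euler characteristic has more boundary components. So $S'=S$, and $y$ is full.

Suppose that there is no such piece. A killed curve bounds a Möbius band with trivial image, and we discard these bands. Every remaining piece has a boundary component with non-trivial image. So it fixes a vertex of type $F$: either directly, or because its image is cyclic and peripheral. A non-trivial element fixes at most one vertex of type $F$, and the remaining pieces are glued along curves that are not killed. Hence they all fix the same vertex, and $y(\pi)$ is conjugate into $F$. This is a contradiction. ∎

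## §3. Small Sets and Generic Points

We now apply the results of §2 to the towers of an envelope. Our aim is to show that every definable subset of a stiff equation is either small or has a small complement. The notion of smallness has to be first order, since we will use it in $\mathbb M$.

**Definition 3.1.** Let $e$ be stiff. A definable subset $D$ of $V_{S,e}$ is *thin* if one of the following holds.

1. $D$ is a single point.
2. Every point of $D$ has abelian image on $\pi$.
3. There are a surface $\Sigma$ with $\chi(\Sigma)>\chi(S)$, a definable set $Z$, a definable surjection $a:Z\to D$, and a definable map $c$ from $Z$ to homomorphisms of $\pi_1\Sigma$, with these properties:
   - the class $[c(z)]$ determines $[a(z)]$;
   - the boundary values of each $c(z)$ are stiff;
   - each of these boundary values commutes with a conjugate of some $e_i$.

A set is *small* if each of its points is joined to one of finitely many thin sets by a chain of at most $n$ adjacencies, where $n$ is fixed and the curves come from a fixed finite set.

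The *shape* of a small set consists of $n$, the finite set of curves, and the surfaces and formulas that are used for the thin sets, without their parameters. For a given shape, the existence of suitable parameters is a first order condition.

**Lemma 3.2.** *Fix a scheme with a distinguished tuple $f$. There is a finite set of shapes with the following property. Let $e$ be stiff, and let $T=T_b$ be a tower with $f\in V(T)$. Then at least one of the following holds.*

1. *The set $\{h\circ f: h\in\mathrm{Hom}(T,F)\}$ is small, of one of these shapes.*
2. *There is a level $T_i$ and a full point $f_i\in V(T_i)$ that is joined to $f$ by a chain of adjacencies in $V(T)$.*

*Proof.* Let $f_j\in V(T_j)$ be the image of $f$ under the retractions. Its coordinates are fixed words in $b$ and in the generators of the floors. Apply Lemma 2.4 from the top down, as long as its first alternative holds. We obtain a chain of adjacencies from $f$ to some $f_i$, with bounded length and with curves from a fixed finite set. Either $i=0$, or $f_i$ satisfies one of the other three alternatives.

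Every $h:T\to F$ maps this chain to a chain in $V(F)$. So if $f_i$ is not full, it is enough to show that $D=\{h\circ f_i\}$ is thin. This is clear if $i=0$ or if $f_i(\pi)$ is abelian.

In the remaining case $f_i|\pi$ is conjugate to a map $\psi:\pi\to\pi_1\Sigma$ as in Lemma 2.3(1), with $\chi(\Sigma)>\chi(S)$. Take
$$Z=\mathrm{Hom}(T,F),\qquad a(h)=h\circ f_i,\qquad c(h)=h|\pi_1\Sigma .$$
These are uniformly definable in $b$, and $[a(h)]=[c(h)\circ\psi]$. Each boundary value of $c(h)$ has a power that is conjugate to some $e_j$. So it is non-trivial, and it commutes with a conjugate of $e_j$.

Suppose that these boundary values are not stiff. Lemma 2.2(1) gives $\eta:\pi_1\Sigma\to F*\mathbb Z$ with conjugate boundary values, whose image is not conjugate into $F$. The same is then true of the image of $\eta\circ\psi$, which has finite index in it. But a conjugate of $\eta\circ\psi$ extends to a point of $V_{S,e}(F*\mathbb Z)$. This contradicts Lemma 2.2(2), applied to the Bass–Serre tree of $F*\mathbb Z$. ∎

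We say that $T$ is *large* if alternative (2) holds. In that case the image of $f_i$ in the reduction $\bar T$ is still full. By Lemma 2.5 we can identify $G_e$ with its image under $f_i$, and move this floor to the bottom. Attaching a surface does not enlarge centralizers. So $\bar T$ is a reduced tower over $G_e$, and each of its closures is a tower over $G_e$. Lemma 2.6 now gives:

$(*)$ *If $T$ is large, $T'$ is $\bar T$ or a closure of $\bar T$, and $\rho:T'\to G_e$ is a retraction, then $\rho\circ f$ is an automorphism of $G_e$.*

Indeed, $\rho$ maps the chain that joins $f$ and $f_i$ to a chain that joins $\rho\circ f$ and $g$.

**Theorem 3.3.** *Let $\varphi(y,q)$ be a formula. There is a finite set of shapes such that, for every stiff $e$ and every $q$, the truth value of $\varphi(y,q)$ on $V_{S,e}$ is constant outside a small set of one of these shapes. This holds both in $F$ and in $\mathbb M$.*

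*Proof.* The statement is first order, so we work in $F$. We may assume that $V(F)\neq\emptyset$. A union of boundedly many small sets is small. By Theorem 1.4 we may therefore assume that $\varphi$ is basic:
$$\varphi(y,q)=\exists x\,\big(P(y,x,q)=1\wedge\neg\exists w\;Q(y,x,w,q)=1\big).$$
We show that outside a small set $\varphi$ has the same truth value as $\varphi(g,q)$ has in $G_e$. In each of the two cases we apply Theorem 1.2 to a fixed formula with parameters $(e,q)$, and show that none of the resulting towers is large. Theorem 1.2(1) and Lemma 3.2 then complete the proof.

*Case 1: $\varphi(g,q)$ is false in $G_e$.* Take the envelope of the formula
$$y\in V\ \wedge\ P(y,x,q)=1\ \wedge\ \neg\exists w\,Q(y,x,w,q)=1$$
in the variables $(y,x)$. Let $T$ be one of its towers, with distinguished tuple $(f,x_0)$. By Theorem 1.2(3), $f\in V(T)$ and $P(f,x_0,q)=1$.

Suppose that $T$ is large, and let $\rho:\bar T\to G_e$ be a retraction. By $(*)$, $\rho\circ f$ is an automorphic image of $g$, so $\varphi(\rho\circ f,q)$ is false in $G_e$. Hence $Q(\rho\circ f,\rho(x_0),w,q)=1$ is solvable in $G_e$.

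By Theorem 1.3(2), the system $Q(f,x_0,w,q)=1$ is solvable in each member of a covering closure of $\bar T$. A late term of the test sequence of Theorem 1.2(2) extends to one of these closures. So the system is solvable in $F$ under that term. This contradicts the defining property of the test sequence.

*Case 2: $\varphi(g,q)$ is true in $G_e$.* Let $x_1\in G_e$ be a witness. Take the envelope of $y\in V\wedge\neg\varphi(y,q)$. Suppose that one of its towers $T$ is large, with distinguished tuple $f$ and test sequence $h_m$.

View $f$ as a homomorphism $G_e\to\bar T$. Then $P(f,f(x_1),q)=1$. Since $\varphi(h_m\circ f,q)$ is false in $F$, the system $Q(f,f(x_1),w,q)=1$ becomes solvable under every $h_m$. By Theorem 1.3(1) it is solvable in a closure $T'$.

Choose a retraction $\rho:T'\to G_e$. By $(*)$, $\alpha=\rho\circ f$ is an automorphism of $G_e$, and $Q(\alpha(g),\alpha(x_1),w,q)=1$ is solvable in $G_e$. Applying $\alpha^{-1}$ contradicts the choice of $x_1$. ∎

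We say that a surface is *simpler* than $S$ if it has larger Euler characteristic, or the same Euler characteristic and more boundary components. Only finitely many surfaces are simpler than $S$. Define $N(S)$ inductively as the least positive integer that exceeds $N(\Sigma)$ for every simpler $\Sigma$.

**Theorem 3.4.** *If $e\in\mathbb M$ is stiff and $y\in V_{S,e}(\mathbb M)$, then $U(y/e)\le\omega^{N(S)}$.*

*Proof.* Put $N=N(S)$, and assume the theorem for simpler surfaces.

*Thin sets.* A point of a thin set has rank smaller than $\omega^N$ over $e$ and the parameters of the set. For a point with abelian image this follows from Lemma 1.5. In case (3) of Definition 3.1, choose elements $e'$ in the centralizers of the $e_i$ that are conjugate to the boundary values of $c(z)$. They have finite rank over $e$, and they are stiff. The class $[c(z)]$ has rank at most $\omega^{N(\Sigma)}$ over $e'$, and it determines $[a(z)]$.

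*Adjacency.* If $y$ is adjacent to $y'$, then $U(y/y',e)<\omega^N$. This is clear if $[y]=[y']$. Otherwise let $y(\gamma)$ be conjugate to $c=y'(\gamma)$, for a curve $\gamma$.

Suppose first that $c\ne1$. Cutting along $\gamma$ gives simpler surfaces, and possibly a Möbius band. The boundary values of the pieces are conjugate to the $e_i$ and to $c^{\pm1}$. They are stiff: a proper curve of a piece is proper in $S$, and a solution on a piece that kills it could be glued to the restriction of $y$ to the other piece, or to itself if $\gamma$ does not separate. On a Möbius band, the class of $y$ is determined by the square root of $c^{\pm1}$. The inductive hypothesis and Lemma 1.6 give the claim.

If $c=1$, then $\gamma$ bounds a Möbius band, and $y$ factors through the surface that is obtained by replacing this band with a disc. Either that surface has cyclic fundamental group, or it is simpler than $S$ and $e$ is stiff for it. Again the claim follows.

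*Conclusion.* It follows that every global type in $V_{S,e}$ that contains a small set has rank smaller than $\omega^N$. By Theorem 3.3, at most one global type contains no small set. If there is one, it is invariant over $e$, so it does not fork over $e$. Thus every global forking extension of $\mathrm{tp}(y/e)$ has rank smaller than $\omega^N$. ∎

## §4. Existential Formulas of Minimal Rank

An existential formula defines a finite union of projections of Zariski open subsets of varieties. The varieties themselves need not have minimal rank, since the quantified variables may be free to move. In this section we isolate the part of the JSJ decomposition that is seen by the free variables, and show that its surfaces are stiff.

A *limit group* will mean a f.g. group $L\ge F$ that is discriminated by retractions onto $F$. We use the standard Noetherian properties [SeI]. Chains of proper limit quotients terminate. The homomorphisms of $L$ that kill a given non-trivial element factor through finitely many proper limit quotients. This last statement is universal, so it also holds for homomorphisms to $F_\omega$ and to $\mathbb M$.

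Given a finite set $\Psi\subset L\setminus\{1\}$, let $O(G)=O_\Psi(G)$ be the set of homomorphisms $L\to G$ that kill no element of $\Psi$. We call $O$ an *open set*. To *shrink* $O$ is to enlarge $\Psi$.

A subgroup $Y\le L$ is *confined on $O$* if $h(Y)$ is conjugate into $F$ for every $h\in O(F_\omega)$. It is *confined* if this holds for some $O$. Two subgroups are *linked* if the subgroup that they generate is confined.

The subgroup $F$ is malnormal in $F_\omega$, and it contains the centralizers of its non-trivial elements. So linking is transitive through non-trivial subgroups. Also, a subgroup that is linked to a non-trivial element is linked to the centralizer of that element.

**Theorem 4.1** ([SeI]; see [BF] and [GL] for this form). *Let $L\ne F$ be a limit group that is freely indecomposable relative to $F$. Then $L$ acts on a bipartite tree $\mathcal T$, with non-trivial edge stabilizers and with the following properties.*

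1. *The stabilizers of the vertices of one class are distinct maximal abelian subgroups. The other vertices are either rigid or are non-exceptional surfaces, whose edges correspond to the boundary subgroups. The group $F$ fixes a rigid vertex.*
2. *Suppose that two distinct edges join an abelian vertex $A$ to rigid vertices. Then some twist of $L$, about an edge or of the abelian vertex group, twists these two edges relative to each other by a non-trivial element of $A$.*
3. *There are finitely many proper limit quotients of $L$, such that every $h:L\to F$ factors through one of them after precomposition with a modular automorphism. Modular automorphisms restrict to conjugations on rigid vertex groups and on edge groups.*

Here $\mathcal T$ is the tree of cylinders of the abelian JSJ decomposition. We have enlarged each rigid vertex group by the peripheral subgroups of the adjacent abelian vertices, as in [BF]. This ensures (2). If the two edges lie in different orbits, we twist one of the orbits. Otherwise they differ by an element of $A$ outside its peripheral subgroup, and an automorphism of $A$ moves that element. Exceptional surfaces are cut along their non-separating curve or regarded as rigid, which changes the modular group only by finite index.

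The next lemma is an application of Baumslag's argument on large powers [Ba].

**Lemma 4.2.** *Let $u\in L$ generate a confined subgroup. Let $\tau$ be an automorphism of $L$ such that, for all $n$, $\tau^n(u)$ is conjugate to $c_1^n\cdots c_k^n\,u$. Suppose that no two consecutive terms of the sequence $c_1,\dots,c_k,uc_1u^{-1}$ commute. Then $\langle u,c_1,\dots,c_k\rangle$ is confined.*

*Proof.* Let $\langle u\rangle$ be confined on $O_\Psi$. Add the commutators of consecutive terms to $\Psi$, and take $h\in O_\Psi(F_\omega)$. Choose a finite quotient of $F_\omega$ in which $h(\Psi)$ survives. Precomposition with $\tau$ permutes the finitely many homomorphisms from $L$ to that quotient. So $h\circ\tau^n\in O_\Psi$ for infinitely many $n$. For these $n$ the element $w_n=h(c_1^n\cdots c_k^nu)$ lies in a conjugate $F'$ of $F$.

For large $n$, the axis of $w_n$ in the Cayley tree of $F_\omega$ overlaps the axis of
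$$h\big((c_1^n\cdots c_{i-1}^n)\,c_i\,(c_1^n\cdots c_{i-1}^n)^{-1}\big)$$
in more than one period, for each $i$. This follows from the non-commutation assumption. The axis of $w_n$ lies in the subtree of $F'$, and an element that maps a vertex of this subtree into the subtree belongs to $F'$. Successively, $h(c_1),\dots,h(c_k)$ and $h(u)$ lie in $F'$. ∎

**Lemma 4.3.** *Let $L$ and $\mathcal T$ be as in Theorem 4.1, and let $Y\le L$ be f.g. and confined. There is a finite graph of f.g. groups with non-trivial edge groups, and a homomorphism from its fundamental group to $L$ whose image contains $Y$, with the following properties. The homomorphism embeds each edge group onto an edge group of $\mathcal T$. It embeds each vertex group onto a confined subgroup, which is either contained in a rigid vertex group or is an entire abelian or surface vertex group.*

*Proof.* Assume that $Y\ne1$. We first prove a claim. Let $u\in Y$, and let $\pi_1\Sigma$ be a surface vertex group. Suppose that $u$ is a non-peripheral element of $\pi_1\Sigma$, or that the axis of $u$ passes through this vertex. Then $\pi_1\Sigma$ is linked to $Y$.

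Choose finitely many proper curves that fill $\Sigma$. The union of their lifts to the universal cover is connected, and $u$ crosses one of these lifts. Distinct lifts of a proper curve have non-commuting stabilizers. So Lemma 4.2 applies to the Dehn twist in that curve, and links $u$ to the stabilizer of the lift.

The same argument links a confined lift to every lift that crosses it. There are finitely many orbits of crossing pairs. So on a single open set every crossing pair is confined, and no lift is killed. By connectedness, each homomorphism to $F_\omega$ in this open set maps all the lifts into one conjugate of $F$. They generate a normal subgroup of $\pi_1\Sigma$. By malnormality all of $\pi_1\Sigma$ is mapped into that conjugate, which proves the claim.

Suppose that $Y$ fixes a vertex of $\mathcal T$. If it is rigid, take $Y$ itself. If it is abelian, take its stabilizer, which centralizes $Y$. If it is a surface, either the claim applies or $Y$ is peripheral and fixes an abelian vertex.

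Otherwise let $\mathcal T_Y$ be the minimal subtree of $Y$. It is a union of axes, and its quotient by $Y$ is finite. By the claim, its surface vertex groups are linked to $Y$.

Let $A$ be an abelian vertex on the axis of $u\in Y$. If one of its two neighbors on the axis is a surface, then $A$ is linked to $Y$, because it centralizes an edge group of that surface. If both are rigid, take the twist $\tau$ of Theorem 4.1(2). Then $\tau^n(u)$ has the form required in Lemma 4.2. The $c_i$ are non-trivial elements of distinct abelian vertex groups along the axis, and one of them lies in $A$. So $A$ is linked to $Y$ in this case as well.

Thus all the edge groups of $\mathcal T_Y$ are linked to $Y$. Take the graph of groups $\mathcal T_Y/Y$. Replace its edge groups, and its abelian and surface vertex groups, by the full stabilizers in $L$. Enlarge each rigid vertex group by the adjacent edge groups. This is the required graph of groups. ∎

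To apply Theorem 3.4 we need one more fact, proved in the appendix of [GLS]. Let a surface floor be built over a torsion-free hyperbolic group, with retraction $\rho$. Then the floor is discriminated by the maps $\rho\circ\tau$, where $\tau$ ranges over products of Dehn twists in curves and boundary components of the surface. These maps have the same image on the surface group as $\rho$, up to conjugacy.

**Proposition 4.4.** *Let $L$ be a limit group, and let $Y\le L$ be a f.g. subgroup that is confined on an open set $O$. Then there is an integer $n$ such that $U([h|Y])\le\omega^n$ for all $h\in O(\mathbb M)$.*

*Proof.* The case $L=F$ is trivial. We argue by Noetherian induction, assuming the proposition for all the proper limit quotients of $L$. The hypothesis passes to these quotients. In particular we may shrink $O$ freely, because the homomorphisms that are lost factor through finitely many of them.

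Suppose first that $L=L_0*L_1$, where $F\le L_0$ and $L_1\ne1$. Add to $\Psi$ the syllables of its elements. Let $O_0$ be the open set of $L_0$ that is defined by the syllables in $L_0$. Every $h_0\in O_0(F_\omega)$ extends to an element of $O(F_\omega)$: map $L_1$ into a free group on unused letters $z_i$, without killing its syllables.

In the same way we can preserve the syllables of any given element of $Y$. So every element of $Y$ is conjugate into $L_0$, and hence $Y$ is. This conjugate of $Y$ is confined on $O_0$. The inductive hypothesis for the proper quotient $L_0$ completes this case.

Now suppose that $L$ is freely indecomposable relative to $F$. Take the graph of groups of Lemma 4.3. Shrink $O$ so that all its vertex groups are confined on $O$, and so that a chosen non-trivial element in each of its edge groups belongs to $\Psi$. Do the same for the boundary generators of its surface vertices. We establish two first order properties of $O(F)$.

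*(a) For every $h\in O(F)$, the boundary values of $h$ at each of these surface vertices are stiff.*

Suppose not. Let $S$ be such a vertex, with boundary values $e$. Replacing $h|\pi_1S$ by the identity of $\pi_1S$, and correcting the adjacent edges by the letters $k_i$, we get a homomorphism $L\to G_e$ through which $h$ factors. It kills no element of $\Psi$.

By Lemma 2.2(1) there is a point of $V_{S,e}(F*\mathbb Z)$ whose image on $\pi_1S$ is not conjugate into $F$. This image contains $e_1$, so it is not abelian. The point therefore makes $G_e*\mathbb Z$ a surface floor over $F*\mathbb Z$. Twisting its retraction gives an element of $O(F*\mathbb Z)$ that does not map $\pi_1S$ into a conjugate of $F$. This contradicts the confinement of $\pi_1S$ on $O$.

*(b) There are finitely many proper limit quotients of $L$ with the following property. For every $h\in O(F)$ there is $h'\in O(F)$ that factors through one of them, and is conjugate to $h$ on each rigid vertex group and each edge group.*

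Let $\eta_j:L\to L_j$ be the quotients of Theorem 4.1(3). Write $h=h_j\circ\eta_j\circ\sigma$, with $\sigma$ modular. Then $h_j$ lies in the union, over all modular $\sigma$, of the open sets of $L_j$ that are defined by $\eta_j\sigma(\Psi)$. By Noetherianity finitely many automorphisms $\sigma_s$ give the same union. For a suitable $s$, the homomorphism $h'=h_j\circ\eta_j\circ\sigma_s$ is as required.

Both (a) and (b) hold in $\mathbb M$. Let $h\in O(\mathbb M)$, and choose $h'$ as in (b). Let $H$ be one of the rigid vertex groups of our graph of groups, or the cyclic group generated by one of the chosen edge elements or boundary generators. Then $H$ is confined on $O$, and $[h|H]=[h'|H]$. By the inductive hypothesis, these finitely many classes have ranks bounded by some $\omega^{n_1}$.

Over these classes, the class of $h$ on an abelian vertex group has finite rank, by Lemma 1.5. On a surface vertex $S$ it has rank at most $\omega^{N(S)}$, by (a) and Theorem 3.4. In both cases we first choose representatives of the edge classes that are independent over those classes. Finally, by Lemma 1.6, $[h|Y]$ has finite rank over the classes of $h$ on the vertex groups. The natural sum of all these bounds is smaller than $\omega^n$ for some $n$ that does not depend on $h$. ∎

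**Theorem 4.5.** *Let $F$ be a f.g. non-abelian free group, and let $\varphi(y)$ be an existential formula over $F$. The following are equivalent.*

1. *$\varphi(F)=\varphi(F_\omega)$.*
2. *$\varphi$ is superstable.*
3. *There is an integer $n$ such that every type that contains $\varphi$ has Lascar rank at most $\omega^n$.*

*Proof.* Clearly (3) implies (2), and (2) implies (1) by [PS].

Assume (1). The formula is a finite disjunction of formulas that assert the existence of $h\in O$ that takes the value $y$ on a given tuple of $L$, where $L$ is a limit group and $O$ is an open set. This description is valid in $F$, in $F_\omega$ and in $\mathbb M$. Let $Y\le L$ be generated by $F$ and the given tuple. By (1), $Y$ is confined on $O$.

The centralizer of $F$ is trivial and $h$ is the identity on $F$. So the class $[h|Y]$ determines $y$ over $F$. Proposition 4.4 now gives (3). ∎

**Corollary 4.6.** *Let $W(y,x)=1$ be a system of equations of minimal rank over $F$, and let $\theta(y,x)$ be an arbitrary formula. Then the formula*
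$$\exists x\,\big(W(y,x)=1\wedge\theta(y,x)\big)$$
*is superstable, and its Lascar rank is smaller than $\omega^\omega$.*

*Proof.* Apply Theorem 4.5 to $W$. Passing to a subset or to a projection does not increase the Lascar rank. ∎
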